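\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\dd}{\,{\rm d}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\nt}{\nabla_{\!\rm tan}}

\title{A Short Proof of Scattering and Rigidity\\ for Nonlinear Elastic Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Small solutions of three dimensional isotropic, homogeneous, hyperelastic
elastodynamics are global under the null condition, by theorems of R.~Agemi and
T.~C.~Sideris. D.~Zha (arXiv:2212.05405) proved that these solutions scatter, and
that only the zero solution has zero scattering data. We give a short proof of
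this theorem. After one explicit quadratic expression is subtracted from the
displacement, the source term is integrable in time, so scattering follows from
Duhamel's formula. Rigidity follows from conservation of energy. The proof comes
with a rate of convergence, from which we also deduce Zha's conjecture that the
scattering data determine the solution.\\
\emph{keywords}: Nonlinear elastic waves; null condition; normal form;
scattering; rigidity
\end{abstract}

\section{Introduction}

The displacement of an isotropic, homogeneous, hyperelastic body solves a
quasilinear hyperbolic system with two speeds, one for pressure waves and one for
shear waves. In three dimensions, John showed that small solutions may blow up
\cite{John84}, but always exist almost globally \cite{John88}; a shorter proof of
the second fact is due to Klainerman and Sideris \cite{KS}. Following
\cite{Sideris96}, Agemi \cite{Agemi} and Sideris \cite{Sideris00} obtained global
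existence under a null condition. Zha and Peng \cite{ZP} gave another proof,
based on the Helmholtz decomposition.

Zha \cite{Zha} then proved that these global solutions scatter and are rigid. The
obstacle to scattering is the term $\nabla|\nabla\wedge u|^2$, through which two
shear waves drive a pressure wave. Its $L^2$ norm is only $O(t^{-1})$. In
\cite{Zha} it is handled by adapting Katayama's method for wave systems with
several speeds \cite{Katayama}: one proves weighted estimates for an auxiliary
potential, integrates along characteristics to build a radiation field, and
inverts the Lax--Phillips translation representation. Rigidity is derived there
from a second order energy estimate, which uses the null structure once more. We
know of no other proof of the theorem.

The purpose of this paper is to remove these steps. The function
$g=|\nabla\wedge u|^2$ nearly solves the wave equation with the shear speed $c_2$.
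Hence the wave operator with the pressure speed $c_1$ acts on $g$ nearly as the
elliptic operator $-(c_1^2-c_2^2)\Delta$, and an approximation to the wave driven
by $\nabla g$ can be written down explicitly. Subtracting it leaves an integrable
source. For rigidity, the conserved energy of the system is enough.

The rest of this section fixes the notation, recalls the equations and states the
results. Section \ref{sec:pre} proves the few estimates that we need. Scattering
is proved in Section \ref{sec:scat}, and rigidity in Section \ref{sec:rig}.

\subsection{Notation}

We mostly keep the notation of \cite{Zha}. Let $\partial=(\partial_t,\nabla)$,
$r=|x|$, $\omega=x/r$, $\partial_r=\omega\cdot\nabla$,
$\langle s\rangle=(1+s^2)^{1/2}$ and $\Box_c=\partial_t^2-c^2\Delta$. Repeated
indices are summed, and $\|\cdot\|_p$ is the norm of $L^p(\mathbb R^3)$. The
rotation and scaling fields are
\[
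\Omega=(\Omega_{ij})_{i<j},\qquad \Omega_{ij}=x_i\partial_j-x_j\partial_i,\qquad
S=t\partial_t+r\partial_r .
\]
On vector fields put
$\widetilde\Omega_{ij}=\Omega_{ij}+e_i\otimes e_j-e_j\otimes e_i$. Let
$\Gamma=(\partial,\widetilde\Omega,S-1)$ and
$\Lambda=(\nabla,\widetilde\Omega,r\partial_r-1)$. We write $\Gamma^a$ for a
product of $|a|$ members of $\Gamma$, and similarly for the other families.

The Helmholtz decomposition $u=u_{cf}+u_{df}$ into a curl-free and a
divergence-free part is orthogonal in $L^2$ and commutes with $\partial$. Given
speeds $0<c_2<c_1$, define the weights
\[
\rho_1=\langle c_1t-r\rangle,\qquad \rho_2=\langle c_2t-r\rangle,\qquad
\rho=\min\{\rho_1,\rho_2\},
\]
and the quantities
\begin{align*}
\mathcal E_1(u(t))&=\frac12\int_{\mathbb R^3}\big(|u_t|^2+c_2^2|\nabla u|^2
 +(c_1^2-c_2^2)(\nabla\cdot u)^2\big)\dd x,\\
E_\kappa(u(t))&=\sum_{|a|\le\kappa-1}\|\partial\Gamma^au\|_2^2,\\
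\mathcal X_\kappa(u(t))&=\sum_{|a|\le\kappa-2}
 \big(\|\rho_1\partial\nabla\Gamma^au_{cf}\|_2
 +\|\rho_2\partial\nabla\Gamma^au_{df}\|_2\big).
\end{align*}
The space $H^\kappa_\Lambda$ consists of the $f$ with $\Lambda^af\in L^2$ for
$|a|\le\kappa$. The space $\dot H^\kappa_\Gamma(T)$ is the closure of
$C^\infty([0,T);C_c^\infty(\mathbb R^3;\mathbb R^3))$ under
$\sup_{0\le t<T}E_\kappa^{1/2}$. Finally, $\mathcal H^2$ is the Banach space of
pairs $(f_0,f_1)$, with $f_0$ taken modulo constants, for which
\[
\|(f_0,f_1)\|_{\mathcal H^2}=\|\nabla f_0\|_{H^1}+\|f_1\|_{H^1}<\infty .
\]

\subsection{The equations of motion}

For a displacement $u=(u^1,u^2,u^3)$ write
\[
\theta=\nabla\cdot u,\qquad \eta=\nabla\wedge u,
\]
and let $Q_{ij}(f,h)=\partial_if\,\partial_jh-\partial_jf\,\partial_ih$. As in
\cite{Zha}, the stored energy is truncated after its cubic part. It is then
$l_2+l_3$, where
\begin{align*}
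l_2(\nabla u)&=\tfrac12c_2^2|\nabla u|^2+\tfrac12(c_1^2-c_2^2)\theta^2,\\
l_3(\nabla u)&=d_1\theta^3+d_2\theta|\eta|^2+d_3\theta\,Q_{ij}(u^i,u^j)\\
&\quad+d_4\,\partial_ku^j\,Q_{ij}(u^i,u^k)+d_5\,\partial_ku^j\,Q_{ik}(u^i,u^j),
\end{align*}
and $d_1,\dots,d_5$ are material constants. The equation of motion is the
Euler--Lagrange equation
\begin{equation}\label{eq}
Lu=N(u,u),
\end{equation}
in which
\begin{equation}\label{var}
Lu=\Box_{c_2}u-(c_1^2-c_2^2)\nabla(\nabla\cdot u),\qquad
N(u,u)^i=\partial_j\Big(\frac{\partial l_3}{\partial(\partial_ju^i)}\Big).
\end{equation}
The null condition is $d_1=0$, and we assume it throughout. Written out, the
nonlinearity is then (see \cite{ZP} or \cite[Section 1.2]{Zha})
\begin{equation}\label{split}
N(u,u)=F+G,\qquad F=d_2\nabla|\eta|^2,\qquad
G=-2d_2\nabla\wedge(\theta\eta)+N_3,
\end{equation}
where
\begin{align*}
N_3^i&=(2d_3+d_4)\big[Q_{ij}(\partial_ku^k,u^j)-Q_{jk}(\partial_iu^k,u^j)\big]\\
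&\quad+d_5\big[Q_{ij}(\partial_ju^k,u^k)+2Q_{jk}(\partial_ju^i,u^k)
 -Q_{jk}(\partial_ju^k,u^i)\big].
\end{align*}

\subsection{Main result}

The solutions under study are supplied by the following existence theorem of Zha
and Peng \cite{ZP}, which refines \cite{Agemi,Sideris00}. We take its formulation
from \cite{Zha}, omitting a top order bound that we do not use.

\begin{proposition}\label{exist}
Let $d_1=0$, $\kappa\ge7$, $u_0\in H^\kappa_\Lambda$ and
$u_1\in H^{\kappa-1}_\Lambda$. There is a constant $C_0$ such that, if
\[
E_{\kappa-1}(u(0))\exp\big[C_0E_\kappa^{1/2}(u(0))\big]\le\varepsilon^2
\]
with $\varepsilon$ sufficiently small, then \eqref{eq} has a unique global
solution with $(u,u_t)|_{t=0}=(u_0,u_1)$ that lies in $\dot H^\kappa_\Gamma(T)$
for all $T>0$. Moreover,
\begin{equation}\label{bound}
\mathcal X_l(u(t))\le CE_l^{1/2}(u(t))\le C\varepsilon,\qquad
l\le\kappa-1,\quad t\ge0 .
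\end{equation}
\end{proposition}

One says that $u$ \emph{scatters} if
$\|\partial u(t)-\partial\overline u(t)\|_{H^1}\to0$ as $t\to\infty$, for some
solution of $L\overline u=0$ with
$(\overline u,\overline u_t)|_{t=0}\in\mathcal H^2$. This initial pair is the
\emph{scattering data} of $u$. The following is the main theorem of \cite{Zha},
with a rate added.

\begin{thm}\label{main}
The global solution $u$ of Proposition \ref{exist} scatters, and
\begin{equation}\label{rate}
\|\partial u(t)-\partial\overline u(t)\|_{H^1}\le C\varepsilon^2\jt^{-1/3},
\qquad t\ge0 .
\end{equation}
If its scattering data are zero, then $u\equiv0$.
\end{thm}

The rate also settles the inverse scattering conjecture of
\cite[Remark 1.3]{Zha}. This is not needed for Theorem \ref{main}.

\begin{thm}\label{inverse}
For sufficiently small $\varepsilon$, two solutions given by Proposition
\ref{exist} that have the same scattering data are equal.
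\end{thm}

\begin{rem}
Beyond Proposition \ref{exist}, which defines the solution, we use only the
classical Sobolev inequalities and the linear energy theory of $L$. No lemma of
\cite{Zha} is assumed. The exponent $1/3$ is chosen to keep the estimates short.
The theorem in \cite{Zha} states no rate, but its proof gives an exponent close
to $1/2$.
\end{rem}

\begin{rem}
The splitting \eqref{split}, the time integrability of $G$, and the idea of
exploiting the gradient form of $F$ come from \cite{Zha}; an analogous splitting
appears in \cite{Katayama}. Our correction is a normal form in the sense of Shatah
\cite{Shatah}, and it relies on the classical identity that expresses
$\Box(f^2)$ through the null form $Q_0$ of \cite{Klainerman}. For related uses of
normal forms and non-resonance, see \cite{PS} on wave systems and \cite{Wang} on
incompressible elastodynamics. The use of Duhamel's formula is Cook's argument
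\cite{Cook}. The estimates of Section \ref{sec:pre} are variants of familiar ones
from \cite{KS,Sideris00,ST}. What we add is the explicit correction
\eqref{correction} and the arguments of Section \ref{sec:rig}.
\end{rem}

\section{Preliminaries}\label{sec:pre}

From now on $u$ is the solution of Proposition \ref{exist}, and constants are
independent of $t$ and $\varepsilon$. Since $u_0\in L^2$ and
$u\in\dot H^7_\Gamma(T)$ for all $T$, we have $u\in C^2([0,\infty);H^5)$. This
justifies the differentiations and integrations by parts below.

We use \eqref{bound} with $l=6$. The operators $\widetilde\Omega$ and $S-1$ differ
from $\Omega$ and $S$ by constant matrices, and the commutators $[\partial,\Omega]$
and $[\partial,S]$ are constant combinations of the $\partial$. So, with
$Z=(\partial,\Omega,S)$,
\begin{align}
\|\partial Z^au\|_2+\|Z^a\partial u\|_2&\le C\varepsilon,\qquad |a|\le5,\label{A}\\
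\|\rho_1\nabla^2\partial^\alpha u_{cf}\|_2
+\|\rho_2\nabla^2\partial^\alpha u_{df}\|_2&\le C\varepsilon,\qquad |\alpha|\le3.
\label{B}
\end{align}
The weights $\rho_1,\rho_2,\rho$ are at least $1$ and are $1$-Lipschitz in $x$.
From $(c_1-c_2)t\le\rho_1+\rho_2$ and $c_2t\le r+\rho$ we get
\begin{equation}\label{weights}
\jt\le C(\rho_1+\rho_2),\qquad \jt\le C(r+\rho).
\end{equation}

\begin{Lemma}\label{lem:decay}
For $|\alpha|\le2$,
\begin{gather}
\|\rho_1\partial^\alpha\theta\|_6+\|\rho_2\partial^\alpha\eta\|_6
+\|\rho\nabla\partial^\alpha u\|_6+\|\Omega\partial^\alpha u\|_6
\le C\varepsilon,\label{L6}\\
\|\nabla\partial^\alpha u\|_\infty\le C\varepsilon\jt^{-1},\qquad
\|\nabla\partial^\alpha u\|_3\le C\varepsilon\jt^{-1/3}.\label{decay}
\end{gather}
\end{Lemma}

\begin{proof}
We prove \eqref{L6} for all $|\alpha|\le3$. Let $f\in H^1$. Applying Sobolev's
inequality $\|h\|_6\le C\|\nabla h\|_2$ to $h=\min\{\rho_j,n\}f$ and letting
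$n\to\infty$ gives
\[
\|\rho_jf\|_6\le C\big(\|f\|_2+\|\rho_j\nabla f\|_2\big),\qquad j=1,2 .
\]
By \eqref{A} and \eqref{B}, therefore,
\[
\|\rho_1\nabla\partial^\alpha u_{cf}\|_6+\|\rho_2\nabla\partial^\alpha u_{df}\|_6
\le C\varepsilon .
\]
This bounds the first three terms of \eqref{L6}, because
$\theta=\nabla\cdot u_{cf}$ and $\eta=\nabla\wedge u_{df}$. For the fourth, use
\eqref{A} and
$\|\Omega\partial^\alpha u\|_6\le C\|\nabla\Omega\partial^\alpha u\|_2$, which
holds on $\dot H^7_\Gamma(T)$ by density.

Now let $f=\nabla\partial^\alpha u$ with $|\alpha|\le2$. The embedding
$W^{1,6}\subset L^\infty$ gives
\[
\|\rho f\|_\infty\le C\big(\|\rho f\|_6+\|\rho\nabla f\|_6\big)\le C\varepsilon .
\]
Next, every $h\in H^1$ satisfies
\[
r^2\int_{\mathbb S^2}|h(r\omega)|^2\dd\omega
\le2\int_{\mathbb S^2}\int_r^\infty|h(s\omega)||\nabla h(s\omega)|\,s^2\dd s\dd\omega
\le\|h\|_{H^1}^2 .
\]
Together with $H^2(\mathbb S^2)\subset L^\infty(\mathbb S^2)$ and \eqref{A}, this
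gives
\[
\|rf\|_\infty\le C\sum_{|b|\le2}\|\Omega^bf\|_{H^1}\le C\varepsilon .
\]
Hence $\jt\|f\|_\infty\le C\varepsilon$ by \eqref{weights}. Finally,
$\|f\|_3\le\|f\|_2^{2/3}\|f\|_\infty^{1/3}$.
\end{proof}

\begin{Lemma}\label{lem:null}
Let $Q_0(f)=|f_t|^2-c_2^2|\nabla f|^2$. For $C^1$ functions $f$ and $h$,
\begin{align}
\jt|Q_{ij}(f,h)|&\le C\big(|\Omega f|+\rho|\nabla f|\big)|\nabla h|
 +C\big(|\Omega h|+\rho|\nabla h|\big)|\nabla f|,\label{Qij}\\
\jt|Q_0(f)|&\le C\big(|Zf|+\rho_2|\nabla f|\big)|\partial f|.\label{Q0}
\end{align}
\end{Lemma}

\begin{proof}
The tangential gradient $\nt=\nabla-\omega\partial_r$ satisfies
$r|\nt f|=|\Omega f|$ and $|\nt f|\le|\nabla f|$. By \eqref{weights},
\[
\jt|\nt f|\le C\big(|\Omega f|+\rho|\nabla f|\big).
\]
Now \eqref{Qij} follows from
$\nabla f\wedge\nabla h=\nt f\wedge\nabla h+(\partial_rf)\,\omega\wedge\nt h$,
and \eqref{Q0} follows from
\begin{gather*}
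Q_0(f)=(f_t+c_2\partial_rf)(f_t-c_2\partial_rf)-c_2^2|\nt f|^2,\\
t(f_t+c_2\partial_rf)=Sf+(c_2t-r)\partial_rf .\qedhere
\end{gather*}
\end{proof}

Summing over components extends \eqref{Q0} to vector valued $f$.

Let $K=\nabla\Delta^{-1}$ be the Fourier multiplier with symbol $-i\xi/|\xi|^2$.
It maps scalar functions to vector fields, and $\nabla\cdot Kh=h$.

\begin{Lemma}\label{lem:K}
The operator $K$ is bounded from $L^{6/5}\cap L^2$ to $H^1$. If
$|h|\le|f_1||f_2|$, then
\[
\|Kh\|_{H^1}\le C\|f_1\|_2\big(\|f_2\|_3+\|f_2\|_\infty\big).
\]
\end{Lemma}

\begin{proof}
The dual of Sobolev's inequality gives
$\|Kh\|_2=\|h\|_{\dot H^{-1}}\le C\|h\|_{6/5}$, and Plancherel's theorem gives
$\|\nabla Kh\|_2=\|h\|_2$. Now apply H\"older's inequality.
\end{proof}

\section{Proof of Theorem \ref{main}: scattering}\label{sec:scat}

Define the correction
\begin{equation}\label{correction}
v=-\lambda K\big(|\eta|^2\big),\qquad \lambda=\frac{d_2}{c_1^2-c_2^2}.
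\end{equation}
Since $\eta\in C^2([0,\infty);H^4)$, the function $|\eta|^2$ and its spatial
derivatives up to order two belong to $C^2([0,\infty);L^1\cap L^2)$. So
$v\in C^2([0,\infty);H^3)$ by Lemma \ref{lem:K}. We shall prove the following two
statements.

\begin{proposition}\label{propG}
We have $\|G(t)\|_{H^1}\le C\varepsilon^2\jt^{-4/3}$.
\end{proposition}

\begin{proposition}\label{propF}
We have $\|\partial v(t)\|_{H^1}\le C\varepsilon^2\jt^{-1/3}$ and
$\|(F-Lv)(t)\|_{H^1}\le C\varepsilon^2\jt^{-4/3}$.
\end{proposition}

Scattering follows at once. Indeed, $w=u-v$ solves $Lw=G+(F-Lv)$, so that
\[
\|Lw(t)\|_{H^1}\le C\varepsilon^2\jt^{-4/3}.
\]
Let $\mathbf S(t)$ be the solution group of $Lf=0$ on $\mathcal H^2$. It is
uniformly bounded, since it conserves
$\sum_{|\alpha|\le1}\mathcal E_1(\nabla^\alpha f)$. Hence the integral in
\[
(\overline u_0,\overline u_1)=(w,w_t)(0)
+\int_0^\infty\mathbf S(-\tau)\big(0,Lw(\tau)\big)\dd\tau
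\]
converges in $\mathcal H^2$. Put
$(\overline u,\overline u_t)(t)=\mathbf S(t)(\overline u_0,\overline u_1)$. By
Duhamel's formula,
\[
(w,w_t)(t)-(\overline u,\overline u_t)(t)
=-\int_t^\infty\mathbf S(t-\tau)\big(0,Lw(\tau)\big)\dd\tau .
\]
Therefore
\[
\|\partial u(t)-\partial\overline u(t)\|_{H^1}
\le\|\partial v(t)\|_{H^1}+C\int_t^\infty\|Lw(\tau)\|_{H^1}\dd\tau
\le C\varepsilon^2\jt^{-1/3},
\]
which is \eqref{rate}.

\subsection{Proof of Proposition \ref{propG}}

By \eqref{split}, every component of $G$ and of $\nabla G$ is a constant linear
combination of terms
\[
\nabla^\alpha\theta\,\nabla^\beta\eta^k\qquad\text{and}\qquad
Q_{ij}(\nabla^\alpha u^k,\nabla^\beta u^l),\qquad |\alpha|+|\beta|\le2 .
\]
For the first kind, \eqref{weights} gives
\[
\jt|\nabla^\alpha\theta||\nabla^\beta\eta|
\le C|\rho_1\nabla^\alpha\theta||\nabla^\beta\eta|
+C|\rho_2\nabla^\beta\eta||\nabla^\alpha\theta| .
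\]
For the second kind we have \eqref{Qij}. In each product on the right of these two
inequalities, the first factor is $O(\varepsilon)$ in $L^6$ by \eqref{L6}, and the
second is $O(\varepsilon\jt^{-1/3})$ in $L^3$ by \eqref{decay}. H\"older's
inequality gives $\jt\|G\|_{H^1}\le C\varepsilon^2\jt^{-1/3}$. \qed

\subsection{Proof of Proposition \ref{propF}}

By \eqref{decay}, both $\eta$ and $\partial\eta$ are $O(\varepsilon\jt^{-1/3})$ in
$L^3\cap L^\infty$. Since $\partial v=-2\lambda K(\partial\eta\cdot\eta)$, the
first claim follows from Lemma \ref{lem:K} and \eqref{A}.

For the second, note that $\nabla\cdot v=-\lambda|\eta|^2$. The formula for $L$ in
\eqref{var} thus gives
\[
Lv=\Box_{c_2}v+\lambda(c_1^2-c_2^2)\nabla|\eta|^2
=-\lambda K\big(\Box_{c_2}|\eta|^2\big)+F .
\]
Taking the curl of \eqref{eq} removes the gradients on both sides and leaves
$\Box_{c_2}\eta=\nabla\wedge G$. Since
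$\Box_{c_2}|\eta|^2=2\,\Box_{c_2}\eta\cdot\eta+2Q_0(\eta)$, we arrive at the
identity
\begin{equation}\label{key}
F-Lv=2\lambda K\big((\nabla\wedge G)\cdot\eta+Q_0(\eta)\big).
\end{equation}
By Lemma \ref{lem:K} and \eqref{Q0},
\[
\|F-Lv\|_{H^1}\le C\varepsilon\jt^{-1/3}
\Big(\|G\|_{H^1}+\jt^{-1}\big(\|Z\eta\|_2+\|\rho_2\nabla\eta\|_2\big)\Big).
\]
Here $\|Z\eta\|_2+\|\rho_2\nabla\eta\|_2\le C\varepsilon$ by \eqref{A} and
\eqref{B}, and $\|G\|_{H^1}$ is bounded by Proposition \ref{propG}. So the right
side is at most $C\varepsilon^2\jt^{-4/3}$. \qed

\section{Proof of Theorem \ref{main}: rigidity}\label{sec:rig}

\subsection{Conservation of energy}

By \eqref{eq}, \eqref{var} and an integration by parts,
\[
\frac{\rm d}{{\rm d}t}\mathcal E_1(u(t))=\int_{\mathbb R^3}N(u,u)\cdot u_t\dd x
=-\frac{\rm d}{{\rm d}t}\int_{\mathbb R^3}l_3(\nabla u)\dd x .
\]
So $H=\mathcal E_1(u(t))+\int l_3(\nabla u)\dd x$ does not depend on $t$. By
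\eqref{decay}, $|l_3(\nabla u)|\le C\varepsilon|\nabla u|^2$. As $\varepsilon$ is
small,
\[
\tfrac12\mathcal E_1(u(t))\le H\le2\mathcal E_1(u(t)),\qquad t\ge0 .
\]
If the scattering data are zero, then $\mathcal E_1(u(t))\to0$ as $t\to\infty$,
and hence $H=0$. Then $\mathcal E_1(u(t))=0$ for every $t$, and $u\equiv0$ because
$u(t)\in L^2$. This completes the proof of Theorem \ref{main}. \qed

\subsection{Proof of Theorem \ref{inverse}}

Let $u$ and $\widetilde u$ be two solutions with the same scattering data, and set
$y=u+\widetilde u$ and $z=u-\widetilde u$. By \eqref{rate},
$\mathcal E_1(z(t))\le C\jt^{-2/3}$.

Let $B$ be the symmetric trilinear form on matrices with $B(A,A,A)=l_3(A)$. By
\eqref{var}, $\int N(u,u)\cdot\varphi\dd x=-3\int B(\nabla u,\nabla u,\nabla\varphi)\dd x$
for $\varphi\in H^1$, and likewise for $\widetilde u$. Taking $\varphi=z_t$ and
subtracting, we get
\[
\frac{\rm d}{{\rm d}t}\mathcal E_1(z(t))
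=-3\int_{\mathbb R^3}B(\nabla y,\nabla z,\nabla z_t)\dd x .
\]
Consequently
$D(t)=\mathcal E_1(z(t))+\frac32\int B(\nabla y,\nabla z,\nabla z)\dd x$ satisfies
\[
D'(t)=\frac32\int_{\mathbb R^3}B(\nabla y_t,\nabla z,\nabla z)\dd x .
\]
For small $\varepsilon$, \eqref{decay} gives
$\frac12\mathcal E_1(z)\le D\le2\mathcal E_1(z)$ and
$|D'|\le C_1\varepsilon(1+t)^{-1}D$, with $C_1$ independent of $\varepsilon$. Thus
$(1+t)^{C_1\varepsilon}D(t)$ is nonnegative and nondecreasing. If
$C_1\varepsilon<2/3$, it also tends to zero, so it vanishes identically. Hence
$\partial z=0$, and $u=\widetilde u$ because $z(t)\in L^2$. \qed

\begin{thebibliography}{99}

\bibitem{Agemi} R. Agemi, Global existence of nonlinear elastic waves,
\emph{Invent. Math.} 142 (2000), 225--250.

\bibitem{Cook} J. M. Cook, Convergence to the M{\o}ller wave-matrix,
\emph{J. Math. and Phys.} 36 (1957), 82--87.

\bibitem{John84} F. John, Formation of singularities in elastic waves,
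\emph{Lecture Notes in Phys.} 195, Springer, 1984, 194--210.

\bibitem{John88} F. John, Almost global existence of elastic waves of finite
amplitude arising from small initial disturbances,
\emph{Comm. Pure Appl. Math.} 41 (1988), 615--666.

\bibitem{Katayama} S. Katayama, Asymptotic behavior for systems of nonlinear wave
equations with multiple propagation speeds in three space dimensions,
\emph{J. Differential Equations} 255 (2013), 120--150; arXiv:1205.5944.

\bibitem{Klainerman} S. Klainerman, The null condition and global existence to
nonlinear wave equations, \emph{Lectures in Appl. Math.} 23, Amer. Math. Soc.,
1986, 293--326.

\bibitem{KS} S. Klainerman and T. C. Sideris, On almost global existence for
nonrelativistic wave equations in 3D,
\emph{Comm. Pure Appl. Math.} 49 (1996), 307--321.

\bibitem{PS} F. Pusateri and J. Shatah, Space-time resonances and the null
condition for first-order systems of wave equations,
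\emph{Comm. Pure Appl. Math.} 66 (2013), 1495--1540; arXiv:1109.5662.

\bibitem{Shatah} J. Shatah, Normal forms and quadratic nonlinear Klein--Gordon
equations, \emph{Comm. Pure Appl. Math.} 38 (1985), 685--696.

\bibitem{Sideris96} T. C. Sideris, The null condition and global existence of
nonlinear elastic waves, \emph{Invent. Math.} 123 (1996), 323--342.

\bibitem{Sideris00} T. C. Sideris, Nonresonance and global existence of
prestressed nonlinear elastic waves, \emph{Ann. of Math.} 151 (2000), 849--874.

\bibitem{ST} T. C. Sideris and S.-Y. Tu, Global existence for systems of nonlinear
wave equations in 3D with multiple speeds,
\emph{SIAM J. Math. Anal.} 33 (2001), 477--488.

\bibitem{Wang} X. Wang, Global existence for the 2D incompressible isotropic
elastodynamics for small initial data, arXiv:1407.0453.

\bibitem{Zha} D. Zha, Scattering and rigidity for nonlinear elastic waves,
arXiv:2212.05405.

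\bibitem{ZP} D. Zha and W. Peng, Remarks on nonlinear elastic waves with null
conditions, \emph{ESAIM Control Optim. Calc. Var.} 26 (2020), Paper No. 121.

\end{thebibliography}
\end{document}
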